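\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
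\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}{Definition}

\begin{document}

\title{Real Forms and Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a real semisimple Lie algebra is determined by its universal enveloping algebra, and in fact by its category of modules.
The same holds over $p$-adic fields and number fields, where we also recover the Levi factor of an arbitrary finite-dimensional Lie algebra.
As an application we solve the isomorphism problem over these fields for all Lie algebras with abelian radical.
\end{abstract}

\maketitle

\section{Introduction}

Consider the real Lie algebras $\mathfrak{su}(2)$ and $\mathfrak{sl}_2(\R)$. Their enveloping algebras are easy to tell apart, since only the first one has the quaternions as a quotient. No argument of this kind applies to $\mathfrak{so}(8)$ and $\mathfrak{so}(4,4)$, or to the compact and the split form of $G_2$. In both cases the two enveloping algebras have the same complexification, the same center and the same finite-dimensional quotients.

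The isomorphism problem for enveloping algebras asks whether the associative algebra $U(\fg)$ determines the Lie algebra $\fg$, see \cite{RU,CPRW}. In this paper we answer it for all real forms at once. We will work with a stronger property.

\begin{defi}\label{def:rigid}
A finite-dimensional Lie algebra $\fg$ over a field $\K$ is Morita rigid if every Lie algebra $\fh$ admitting a $\K$-linear equivalence
\begin{equation}\label{equ:morita}
\Phi\colon U(\fg)\text{-}\mathrm{Mod}\longrightarrow U(\fh)\text{-}\mathrm{Mod}
\end{equation}
is isomorphic to $\fg$.
\end{defi}

The equivalence is not required to respect tensor products. In particular, if $\fg$ is Morita rigid then $U(\fg)\cong U(\fh)$ implies $\fg\cong\fh$.

\begin{theorem}\label{thm:main}
Let $\K$ be the field of real numbers, a finite extension of $\Q_p$, or a number field. Then every reductive Lie algebra over $\K$ is Morita rigid.
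\end{theorem}

Enveloping algebras have many non-linear automorphisms, and we make no attempt to extract a map $\fg\to\fh$ from $\Phi$. Instead we show that the torsor of such maps has a rational point. The main step is to transport points of flag varieties: a point gives a module of delta functions, the image of this module under $\Phi$ is holonomic, and its characteristic cycle yields a zero-cycle on the other side.

The method also gives information about Lie algebras that are not reductive.

\begin{theorem}\label{thm:levi}
Let $\K$ be as in Theorem \ref{thm:main}, and let $\fg$ and $\fh$ be finite-dimensional Lie algebras over $\K$ whose enveloping algebras are Morita equivalent. Then $\fg$ and $\fh$ have isomorphic Levi factors.
\end{theorem}

In section \ref{sec:abelian} we extend Theorem \ref{thm:main} to Lie algebras with abelian radical, such as the Poincar\'e algebra. Section \ref{sec:fields} treats some semisimple Lie algebras over an arbitrary field of characteristic zero. We do not settle the isomorphism problem for all real Lie algebras, nor for all semisimple Lie algebras over all fields.

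\section{Notation and prerequisites}\label{sec:notation}

Unless further restricted, $\K$ is any field of characteristic zero. We fix an algebraic closure $k$ with Galois group $\Gamma$, and indicate extension of scalars by a subscript.

We use the standard properties of Morita equivalences, see \cite[sections 3.5 and 8.2]{MR}. An equivalence persists under extension of scalars and identifies the centers. It induces a bijection of two-sided ideals under which corresponding quotients are Morita equivalent. It also preserves the Gelfand--Kirillov dimension, so that \eqref{equ:morita} forces $\dim\fh=\dim\fg$.

Let $\fs$ be a semisimple Lie algebra over $\K$. We write $\Lambda$ for the weight lattice of $\fs_k$, $W$ for the Weyl group, $\rho$ for the half sum of the positive roots, and $L_\lambda$ for the simple $\fs_k$-module with dominant highest weight $\lambda\in\Lambda$. The group $\Gamma$ acts on the based root system in such a way that the conjugate of $L_\lambda$ by $\gamma$ is $L_{\gamma\lambda}$. Objects attached to a second Lie algebra $\fs'$ carry a prime.

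Let $\fr=\fs\times\ft$ with $\ft$ abelian. The Harish-Chandra isomorphism identifies the spectrum of the center of $U(\fr_k)$ with
\[
Y=\Lambda_k/W\times\ft_k^*,\qquad \Lambda_k=\Lambda\otimes k .
\]
The finite-dimensional simple $\fr_k$-modules are the modules $L_{\lambda,\chi}$, obtained by letting $\ft$ act on $L_\lambda$ through $\chi\in\ft_k^*$. The module $L_{\lambda,\chi}$ has central character $(\lambda+\rho,\chi)$ and dimension $d(\lambda+\rho)$, where
\[
d(\nu)=\prod_{\alpha>0}\frac{\langle\nu,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
\]
The algebra $U(\fs_k)$ has exactly one maximal two-sided ideal with a given central character \cite[8.5.8]{Dix}.

For dominant $\lambda$, let $\K_\lambda\subset k$ be the fixed field of the stabilizer of $\lambda$ in $\Gamma$. The image $A_\lambda$ of $U(\fs_{\K_\lambda})$ in $\End(L_\lambda)$ is a central simple $\K_\lambda$-algebra, called the Tits algebra \cite{Tits}.

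For a $\Gamma$-stable set $\Theta$ of simple roots, $X_\Theta$ denotes the variety of parabolic subalgebras of $\fs$ of type $\Theta$. It is smooth and projective over $\K$. Its index $\ind X_\Theta$ is the greatest common divisor of the degrees of its closed points. A variety over $\R$ has index one if and only if it has a real point.

Finally we recall the localization theorem \cite{BB}. Let $B$ be the full flag variety of $\fs_k$. We identify $\Pic B$ with $\Lambda$ so that a dominant weight $\lambda$ corresponds to the line bundle with space of sections $L_\lambda$. For $\lambda\in\Lambda\otimes\Q$ let $\cD_{B,\lambda}$ be the associated sheaf of twisted differential operators. Then $U(\fs_k)$ maps onto $H^0(B,\cD_{B,\lambda})$, with central character $\lambda+\rho$. If moreover
\begin{equation}\label{equ:dominant}
\langle\lambda+\rho,\alpha^\vee\rangle\notin\{0,-1,-2,\dots\}\qquad\text{for all positive roots }\alpha,
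\end{equation}
then $H^0(B,-)$ is exact and faithful on quasi-coherent $\cD_{B,\lambda}$-modules.

\section{The proof of Theorems \ref{thm:main} and \ref{thm:levi}}\label{sec:proof}

Let $\fr=\fs\times\ft$ and $\fr'=\fs'\times\ft'$ be reductive Lie algebras. A Morita equivalence between $U(\fr)$ and $U(\fr')$ induces an isomorphism $z\colon Y\to Y'$. We say that the equivalence has \emph{type} $\delta$ if $\delta\colon\Lambda\to\Lambda'$ is a $\Gamma$-equivariant isomorphism of based root systems and $z$ has the form
\begin{equation}\label{equ:type}
z(\nu,\chi)=(\delta\nu,F(\nu,\chi))
\end{equation}
for some map $F$. The type is unchanged by extension of the ground field. The geometric input to our proof is the following statement.

\begin{proposition}\label{prop:index}
Suppose that there is a Morita equivalence of type $\delta$ between $U(\fr)$ and $U(\fr')$. Then
\[
\ind X_\Theta=\ind X'_{\delta\Theta}
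\]
for every $\Gamma$-stable set $\Theta$ of simple roots.
\end{proposition}

We postpone the proof to section \ref{sec:dmod} and first deduce the two theorems. For a finite-dimensional Lie algebra $\fg$ we put $\fr(\fg)=\fg/[\fg,\rad\fg]$. This is the product of a Levi factor of $\fg$ with an abelian Lie algebra.

\begin{lemma}\label{lem:reduction}
An equivalence \eqref{equ:morita} restricts to a Morita equivalence between $U(\fr(\fg))$ and $U(\fr(\fh))$.
\end{lemma}

\begin{proof}
Maximal ideals of finite codimension correspond to each other under a Morita equivalence. It is therefore enough to show that their intersection in $U(\fg)$ is the kernel of $U(\fg)\to U(\fr(\fg))$.

The ideal $[\fg,\rad\fg]$ acts by zero on every finite-dimensional simple module. Conversely, write $\fr(\fg)=\fs\times\ft$ and let $u$ be a non-zero element of $U(\fs)\otimes\Sym\ft$. Its value at a suitable $\chi\in\ft^*$ is a non-zero element of $U(\fs)$. By \cite[2.5.7]{Dix} this element acts non-trivially on some finite-dimensional $\fs$-module, which we may take to be simple by complete reducibility.
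\end{proof}

\begin{lemma}\label{lem:type}
Every Morita equivalence $\Phi$ between $U(\fr)$ and $U(\fr')$ has a type. Furthermore, $\dim\ft=\dim\ft'$.
\end{lemma}

\begin{proof}
We work over $k$ and abbreviate $U=U(\fr_k)$. As a functor to vector spaces, $\Phi$ is represented by a finitely generated projective module. Hence there is an idempotent matrix $e\in M_m(U)$ with $\Phi(L)\cong eL^m$, and if $L$ is finite-dimensional then $\dim\Phi(L)$ is the trace of $\sum_ie_{ii}$ on $L$. Since $U$ is the direct sum of its center and $[\fs,U]$, we find a regular function $c$ on $Y$ such that
\[
\dim\Phi(L_{\lambda,\chi})=c(\lambda+\rho,\chi)\,\dim L_{\lambda,\chi}.
\]
The inverse equivalence gives a function $c'$ on $Y'$ in the same way. The points $(\lambda+\rho,\chi)$ are Zariski dense, so $c\cdot z^*c'=1$. Thus $c$ is a non-zero constant, and
\begin{equation}\label{equ:discriminant}
z^*(d'^{\,2})=c^2d^2 .
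\end{equation}

Put $\widetilde Y=\Lambda_k\times\ft_k^*$. The Galois covering $\widetilde Y\to Y$ is \'etale outside the divisor $d^2=0$ and has ramification index two along each component of this divisor. The same is true of $\widetilde Y'\to Y'$. By \eqref{equ:discriminant} and Abhyankar's lemma, the normalization of $\widetilde Y\times_{Y'}\widetilde Y'$ is unramified over $\widetilde Y$ in codimension one. It is then \'etale by purity of the branch locus, and it has a section because affine space is simply connected. So $z$ lifts to a morphism $\tilde z\colon\widetilde Y\to\widetilde Y'$. The inverse of $z$ lifts as well, and both composites of the two lifts are deck transformations. Hence $\tilde z$ is an isomorphism.

We have $\tilde z^*d'=\pm c\,d$. By unique factorization, $\tilde z^*$ sends every coroot of $\fs'$ to a scalar multiple of a coroot of $\fs$, and symmetrically for the inverse. The first component of $\tilde z$ is therefore independent of $\chi$, and is a linear isomorphism $\delta\colon\Lambda_k\to\Lambda'_k$. In particular $\dim\ft=\dim\ft'$.

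Since $\Phi$ preserves finite-dimensional simple modules, $\delta$ maps the regular elements of $\Lambda$ onto those of $\Lambda'$. These generate the lattices, so $\delta\Lambda=\Lambda'$, and the transpose of $\delta$ identifies the coroot lattices. Coroots are primitive vectors of the coroot lattice. The scalars above are thus $\pm1$, and $\delta$ is an isomorphism of root systems. After composing $\tilde z$ with an element of $W'$, it preserves the simple roots.

Now $\delta\lambda$ is the highest weight of $\Phi(L_{\lambda,0})$. As $\Phi$ is defined over $\K$, it commutes with Galois conjugation of modules, and so $\delta$ is $\Gamma$-equivariant.
\end{proof}

\begin{lemma}\label{lem:tits}
Given a Morita equivalence of type $\delta$, the Tits algebras $A_\lambda$ and $A'_{\delta\lambda}$ have the same class in $\Br(\K_\lambda)$ for every dominant weight $\lambda$.
\end{lemma}

\begin{proof}
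We may extend scalars and assume $\K=\K_\lambda$. Regard $A_\lambda$ as a quotient of $U(\fr)$ in which $\ft$ maps to zero. The corresponding quotient of $U(\fr')$ is Morita equivalent to $A_\lambda$. It is therefore central simple, so that $\ft'$ maps to scalars and $U(\fs')$ maps onto it. Over $k$ its simple module has highest weight $\delta\lambda$. Hence this quotient is $A'_{\delta\lambda}$.
\end{proof}

The next lemma is a form of the known classification of semisimple groups over the fields in question. We include a proof because we need control over $\delta$.

\begin{lemma}\label{lem:torsor}
Let $\K$ be as in Theorem \ref{thm:main}, and let $\delta$ be a $\Gamma$-equivariant isomorphism between the based root systems of $\fs$ and $\fs'$. Assume the following.
\begin{enumerate}
\item For every dominant $\lambda$, the algebras $A_\lambda$ and $A'_{\delta\lambda}$ are Brauer equivalent.
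\item For every embedding $\K\to\R$, the Lie algebra $\fs_\R$ has a parabolic subalgebra of type $\Theta$ if and only if $\fs'_\R$ has one of type $\delta\Theta$.
\end{enumerate}
Then there is an isomorphism $\fs\to\fs'$ over $\K$ that induces $\delta$.
\end{lemma}

\begin{proof}
Let $S$ be the adjoint group of $\fs$. The isomorphisms $\fs_k\to\fs'_k$ inducing $\delta$ form an $S$-torsor over $\K$. We have to show that its class $\xi\in H^1(\K,S)$ is trivial.

Let $C$ be the center of the simply connected cover $\widetilde S$, and let $\partial\xi\in H^2(\K,C)$ be the coboundary of $\xi$. We claim that $\partial\xi=0$. Let $\widetilde T$ and $T$ be the tori whose character groups are the weight lattice and the root lattice, with their actions of $\Gamma$. Then $C$ is the kernel of the isogeny $\widetilde T\to T$. Both lattices have bases permuted by $\Gamma$. By Shapiro's lemma and Hilbert's Theorem 90 we get $H^1(\K,T)=0$ and an injection
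\[
H^2(\K,C)\hookrightarrow H^2(\K,\widetilde T)=\prod_\lambda\Br(\K_\lambda),
\]
where $\lambda$ runs over representatives of the orbits of fundamental weights. The algebra $A'_{\delta\lambda}$ is the twist of $A_\lambda$ by $\xi$. So the component of $\partial\xi$ at $\lambda$ is, up to sign, the difference of their Brauer classes, and the claim follows from (1).

\emph{Suppose that $\K$ is $p$-adic.} By the claim, $\xi$ comes from $H^1(\K,\widetilde S)$. This set is trivial by Kneser's theorem \cite[Theorem 6.4]{PR}.

\emph{Suppose that $\K=\R$.} Let $Q\subset S$ be a minimal parabolic subgroup, of type $\Theta$ and with Levi subgroup $M$. The twist of $S/Q$ by $\xi$ is $X'_{\delta\Theta}$, which has a real point by (2). Hence $\xi$ comes from a class $\eta\in H^1(\R,Q)=H^1(\R,M)$, see \cite[I.5.4]{Serre}. The twist of $M$ by $\eta$ is a Levi subgroup of a parabolic subgroup of type $\delta\Theta$, and the latter is minimal, again by (2). Thus both the adjoint group $M^{\mathrm{ad}}$ and its twist by $\eta$ are compact.

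Every class in $H^1(\R,M^{\mathrm{ad}})$ is represented by an element $g\in M^{\mathrm{ad}}(\R)$ with $g^2=1$ \cite[III.4.5]{Serre}. Conjugation by $g$ is a Cartan involution of the twisted group, which is therefore compact only if $g=1$. It follows that $\eta$ comes from $H^1(\R,Z(M))$. Since $S$ is adjoint, the simple roots outside $\Theta$ form a $\Gamma$-stable basis of the character group of $Z(M)$. So $H^1(\R,Z(M))=0$, and $\xi$ is trivial.

\emph{Suppose that $\K$ is a number field.} By the two cases above, $\xi$ is trivial over every completion of $\K$. For adjoint groups the map $H^1(\K,S)\to\prod_vH^1(\K_v,S)$ is injective \cite[Theorem 6.22]{PR}. Hence $\xi$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:levi}]
Let an equivalence \eqref{equ:morita} be given, and write $\fr(\fg)=\fs\times\ft$ and $\fr(\fh)=\fs'\times\ft'$. Lemmas \ref{lem:reduction} and \ref{lem:type} provide an equivalence of some type $\delta$ between the enveloping algebras of these quotients. Condition (1) of Lemma \ref{lem:torsor} holds by Lemma \ref{lem:tits}. Condition (2) holds by Proposition \ref{prop:index}, applied after extension of scalars to $\R$. We obtain an isomorphism $\fs\cong\fs'$ inducing $\delta$, which proves Theorem \ref{thm:levi}.

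Since $\dim\ft=\dim\ft'$, we also have $\fr(\fg)\cong\fr(\fh)$. If $\fg$ is reductive, then $\fg=\fr(\fg)$ is thus a quotient of $\fh$. The two Lie algebras have the same dimension, and Theorem \ref{thm:main} follows.
\end{proof}

\begin{remark}
The earlier result closest to ours is due to Malcolmson \cite{Mal}, who solved the isomorphism problem for three-dimensional simple Lie algebras over any field of characteristic different from two. We know of no previous treatment of real forms in general. Over the complex numbers, Tikaradze \cite{Tik} recovers a class of Lie algebras containing the semisimple ones from their derived categories, by reduction modulo large primes. The nilpotent case in characteristic zero was settled by Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}. Traces of idempotents, as in Lemma \ref{lem:type}, were used by Hodges \cite{Hod2} to study Morita equivalences between primitive quotients of $U(\mathfrak{sl}_2)$.
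\end{remark}

\section{The zero-cycles}\label{sec:dmod}

This section contains the proof of Proposition \ref{prop:index}. We first realize differential operators on $X_\Theta$ as a quotient of $U(\fs)$ that any Morita equivalence has to respect, and then read off the index from the modules over this quotient. The second step is modelled on the Dubson--Kashiwara index formula \cite{Kas}, in which the Euler characteristic of a holonomic module appears as the degree of a zero-cycle.

\subsection{Differential operators on densities}\label{subsec:densities}

Fix $\Theta$, and let $X=X_\Theta$, of dimension $n$ and with canonical bundle $\omega$. Let $\pi\colon B\to X_k$ be the projection, through which we regard $\Pic X_k$ as a subgroup of $\Lambda$. The class $\varpi\in\Lambda$ of $\omega^{-1}$ is a dominant weight that depends only on the based root system and on $\Theta$.

Choose an integer $N\geq2$ larger than all the numbers $\langle\varpi,\alpha^\vee\rangle$, and put $\kappa=1/N$. Let $\cD$ be the sheaf of twisted differential operators on $X$ associated with $\omega^{-\kappa}$. It is defined over $\K$, it is locally isomorphic to the usual sheaf of differential operators, and $\cD^{\mathrm{op}}$ is the sheaf associated with $\omega^{1+\kappa}$. The Lie derivative defines a homomorphism of $\K$-algebras
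\[
U(\fs)\longrightarrow D:=H^0(X,\cD).
\]

\begin{lemma}\label{lem:affine}
\begin{enumerate}
\item The functor $H^0(X,-)$ is an equivalence from quasi-coherent left $\cD$-modules to left $D$-modules, and likewise for right modules.
\item The map $U(\fs)\to D$ is surjective, with central character $\kappa\varpi+\rho$.
\item The algebra $D_k$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any $\lambda\in\Pic X_k\otimes\Q$ satisfying \eqref{equ:dominant}, and let $\cD_\lambda$ be the associated sheaf on $X_k$. The functor $\pi^*$ is exact and faithful, takes $\cD_\lambda$-modules to $\cD_{B,\lambda}$-modules, and does not change global sections. By the localization theorem, $H^0(X_k,-)$ is thus exact and faithful on quasi-coherent $\cD_\lambda$-modules. In other words $\cD_\lambda$ is a compact projective generator, and taking global sections is an equivalence. As $\pi$ is smooth, the natural map $\cD_{B,\lambda}\to\pi^*\cD_\lambda$ is onto. Passing to global sections, we see that $U(\fs_k)$ maps onto $H^0(X_k,\cD_\lambda)$, with central character $\lambda+\rho$.

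The weights $\kappa\varpi$ and $-(1+\kappa)\varpi$ both satisfy \eqref{equ:dominant}. Indeed, the pairing in question is positive if $\langle\varpi,\alpha^\vee\rangle=0$, and is not an integer otherwise. Exactness, faithfulness and surjectivity can be checked over $k$, so (1) and (2) follow.

For (3) we apply the first paragraph to the flag variety $X_k\times X_k$ of $\fs_k\times\fs_k$ and the sheaf $\cD_k\boxtimes\cD_k^{\mathrm{op}}$. The bimodule $D_k$ is the space of global sections of the bimodule $\cD_k$, placed on the diagonal. The latter is simple, because $X_k$ is connected and rings of differential operators on smooth connected affine varieties are simple. Hence $D_k$ is a simple bimodule.
\end{proof}

\subsection{Holonomic modules}

We use Lemma \ref{lem:affine} to identify a finitely generated $D$-module $M$ with a coherent $\cD$-module $\cM$. A good filtration on $\cM$ gives a coherent sheaf $\gr\cM$ on $T^*X$, whose support is the characteristic variety. The module is called holonomic if this support has dimension at most $n$.

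For $M\neq0$, let $j(M)$ be the least $i$ such that $\Ext^i_D(M,P)\neq0$ for some finitely generated projective module $P$. This number is preserved by Morita equivalences.

\begin{lemma}\label{lem:grade}
The largest value of $j$ is $n$, and it is attained exactly on the non-zero holonomic modules.
\end{lemma}

\begin{proof}
It suffices to consider $P=D$. Localize a resolution of $M$ by finitely generated free modules, and apply $\mathcal{H}om_{\cD}(-,\cD)$. Since $H^0(X,-)$ is exact on right modules, we get
\[
\Ext^i_D(M,D)=H^0(X,\mathcal{E}xt^i_{\cD}(\cM,\cD)).
\]
By faithfulness, $j(M)$ is the least $i$ for which $\mathcal{E}xt^i_{\cD}(\cM,\cD)\neq0$. This is the codimension of the characteristic variety in $T^*X$ \cite[Theorem D.4.3]{HTT}, which is at most $n$ by Bernstein's inequality. For a closed point $x$ with structure sheaf $\cO_x$, the module $\cD\otimes_{\cO_X}\cO_x$ has characteristic variety $T^*_xX$. So the value $n$ occurs.
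\end{proof}

We write $G_0$ for the Grothendieck group of finitely generated modules, or of coherent sheaves. The class of $\gr\cM$ is independent of the good filtration, and pullback identifies $G_0(X)$ with $G_0(T^*X)$. This defines a homomorphism
\[
\sigma\colon G_0(D)\longrightarrow G_0(T^*X)\cong G_0(X),
\]
compatible with extension of scalars. The following lemma is a known version of Quillen's theorem on filtered rings, cf.\ \cite{Hod1}.

\begin{lemma}\label{lem:K0}
The map $\sigma$ is an isomorphism, with inverse $[\cF]\mapsto[\cD\otimes_{\cO_X}\cF]$. The same holds over $k$.
\end{lemma}

\begin{proof}
Clearly $\sigma[\cD\otimes\cF]=[\cF]$, so we only need to see that the induced modules generate $G_0(D)$. A module with a good filtration is a strict quotient of a finite sum of modules $\cD\otimes\cF$ with $\cF$ a vector bundle, filtered with suitable shifts. Passing to the kernel $2n$ times, we are reduced to a module $\cN$ for which $\gr\cN$ is locally free on $T^*X$.

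Locally on $X$, the graded module $\gr\cN$ is then free over $\Sym T_X$. Hence the lowest non-zero step $\cF$ of the filtration is a vector bundle, and $\Sym T_X\otimes\cF\to\gr\cN$ is locally a split injection. So $\cD\otimes\cF\to\cN$ is a strict injection, whose cokernel has a locally free associated graded of smaller rank. We conclude by induction on the rank.
\end{proof}

\begin{lemma}\label{lem:cycle}
For every holonomic $D$-module $M$ there is a zero-cycle $\zeta$ on $X$, defined over $\K$, such that $[M_k]\in\deg(\zeta)\cdot G_0(D_k)$.
\end{lemma}

\begin{proof}
Filter $G_0(T^*X)$ by the dimension of the support. The $i$-th graded piece is a quotient of the Chow group $\CH_i(T^*X)$, and pullback identifies this group with $\CH_{i-n}(X)$ \cite[Example 15.1.5 and Theorem 3.3]{Ful}. So the filtration vanishes below dimension $n$, and its $n$-th step is generated by the fibers over closed points of $X$. Therefore
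\[
\sigma[M]=\sum_ia_i[\cO_{x_i}]
\]
for some zero-cycle $\zeta=\sum_ia_ix_i$ on $X$. Any two points of the flag variety $X_k$ are joined by a chain of rational curves, so they have the same class in $G_0(X_k)$. Thus $\sigma[M_k]$ is $\deg\zeta$ times the class of a point, and Lemma \ref{lem:K0} gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{prop:index}}

Let $X=X_\Theta$ and $X'=X'_{\delta\Theta}$. These varieties have the same dimension, and $\varpi'=\delta\varpi$. We construct $D$ and $D'$ as in section \ref{subsec:densities}, with the same $\kappa$.

Regard $D$ as a quotient of $U(\fr)$ in which $\ft$ maps to zero, and let $E$ be the corresponding quotient of $U(\fr')$. The center of $U(\fr)$ maps to $\K\subset D$, so the center of $U(\fr')$ maps to $\K\subset E$. In particular $\ft'$ maps to scalars, and $E$ is a quotient of $U(\fs')$. By Lemma \ref{lem:affine} and \eqref{equ:type}, the algebra $E_k$ is simple, with central character
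\[
\delta(\kappa\varpi+\rho)=\kappa\varpi'+\rho'.
\]
The algebra $D'_k$ has the same two properties. Since there is only one maximal ideal with this central character, $E=D'$. We have thus obtained a Morita equivalence $\Phi$ between $D$ and $D'$ over $\K$.

Let $x$ be a closed point of $X$, and let $M$ be the $D$-module corresponding to $\cD\otimes\cO_x$. By Lemma \ref{lem:grade} the module $\Phi(M)$ is holonomic. By Lemma \ref{lem:cycle} there is a zero-cycle on $X'$, of degree $m$ say, such that $[\Phi(M)_k]\in m\,G_0(D'_k)$. Applying $\Phi^{-1}$ and then $\sigma$, we find
\[
[(\cO_x)_k]\in m\,G_0(X_k).
\]
Taking Euler characteristics shows that $\deg x\in m\Z$. Hence $\ind X'$ divides the degree of every closed point of $X$, and so it divides $\ind X$. By symmetry the two indices are equal.
\hfill\qed

\section{Application: Abelian radicals}\label{sec:abelian}

The Poincar\'e algebra, the Euclidean algebras in dimension at least three and the Takiff algebras $\fs\ltimes\fs$ all have an abelian radical. Such a radical can be recovered from the extensions between simple modules.

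\begin{theorem}\label{thm:abelian}
Let $\K$ be as in Theorem \ref{thm:main}. Then every finite-dimensional Lie algebra over $\K$ with abelian radical is Morita rigid.
\end{theorem}

\begin{proof}
Write $\fg=(\fs\ltimes V)\times\ft$, where the $\fs$-module $V$ has no invariants. Let an equivalence \eqref{equ:morita} be given, and put $\fn=[\fh,\rad\fh]$. By the proof of Theorem \ref{thm:levi} we may identify $\fr(\fh)$ with $\fr=\fs\times\ft$ over $\K$ in such a way that $\delta$ is the identity. Then $\dim\fn=\dim V$, and over $k$ we have $\Phi(L_{\lambda,0})=L_{\lambda,f(\lambda)}$ for some function $f$ with values in $\ft_k^*$.

Let $V'$ be the largest semisimple quotient of the $\fr_k$-module $(\fn/[\fn,\fn])_k$. If $L_1$ and $L_2$ are non-isomorphic finite-dimensional simple $\fr_k$-modules, then $\Hom_k(L_1,L_2)$ is semisimple without invariants, so its $\fr_k$-cohomology vanishes. The Hochschild--Serre spectral sequence gives
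\begin{align*}
\Ext^1_{\fg_k}(L_1,L_2)&=\Hom_{\fr_k}(V_k\otimes L_1,L_2),\\
\Ext^1_{\fh_k}(L_1,L_2)&=\Hom_{\fr_k}(V'\otimes L_1,L_2).
\end{align*}
For $\lambda$ far from the walls of the dominant chamber, the multiplicity of $L_{\lambda+\mu,\chi+\eta}$ in $V'\otimes L_{\lambda,\chi}$ is the multiplicity of the weight $(\mu,\eta)$ in $V'$, and similarly for $V_k$. Since $\Phi$ preserves $\Ext^1$, the non-zero weights of $V'$ are exactly the pairs
\[
\bigl(\mu,\ f(\lambda+\mu)-f(\lambda)\bigr),
\]
where $\mu$ runs over the non-zero weights of $V_k$, with the same multiplicities.

In particular, the second entry is a function $\eta(\mu)$ of $\mu$ alone. It is $W$-invariant, because the set of weights of $V'$ is $W$-stable. Now start at a weight $\lambda$ very far from the walls and add the weights $w\mu$, $w\in W$, one after the other. Their sum is zero, so the differences of $f$ add up to $|W|\,\eta(\mu)=0$.

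Hence $\ft$ acts trivially on $V'$, and the characters of $V'$ and $V_k$ differ by a constant. As $V$ has no invariants, $V'$ is the direct sum of $V_k$ and a trivial module. But $\dim V'\leq\dim\fn=\dim V$, so $\fn_k=V'\cong V_k$. Thus $\fn$ is abelian, is centralized by $\rad\fh$, and is isomorphic to $V$ over $\K$ by the Noether--Deuring theorem.

Finally, let $\fc$ be the centralizer in $\rad\fh$ of a Levi factor. Then $\rad\fh=\fn\oplus\fc$ and $[\fc,\fc]\subset\fc\cap\fn=0$. It follows that $\fh=(\fs\ltimes\fn)\times\fc\cong\fg$.
\end{proof}

\section{Application: Arbitrary ground fields}\label{sec:fields}

The restriction on the ground field entered only through Lemma \ref{lem:torsor}. For some Lie algebras it can be dropped. Either of the first two cases below contains the theorem of Malcolmson \cite{Mal} in characteristic zero.

\begin{theorem}\label{thm:fields}
Let $\K$ be any field of characteristic zero.
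\begin{enumerate}
\item The Lie algebra $\mathfrak{sl}_1(A)$ of a central simple $\K$-algebra $A$ is Morita rigid.
\item The Lie algebra $\mathfrak{so}(q)$ of a non-degenerate quadratic form $q$ of odd dimension is Morita rigid.
\item If $\fs$ is semisimple and anisotropic, then $U(\fs)\cong U(\fh)$ implies $\fs\cong\fh$. In fact every isomorphism $U(\fs)\to U(\fh)$ maps $\fs$ onto $\fh$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fs$ be semisimple, and let $U(\fh)$ be Morita equivalent to $U(\fs)$. By Lemmas \ref{lem:reduction} and \ref{lem:type}, a Levi factor $\fs'$ of $\fh$ has the same root system as $\fs$, with the same action of $\Gamma$. Comparing dimensions gives $\fh=\fs'$.

(1) Here $\fs'$ is of inner type $A$, so $\fs'=\mathfrak{sl}_1(A')$ with $A'$ of the same degree as $A$. The Tits algebras at the two ends of the Dynkin diagram of $\fs$ are $A$ and $A^{\mathrm{op}}$. By Lemma \ref{lem:tits}, $A'$ is isomorphic to one of them, and hence $\fs'\cong\fs$.

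(2) Here $\fs'=\mathfrak{so}(q')$ with $\dim q'=\dim q$. By Springer's theorem the Witt index does not change in extensions of odd degree. So a form has Witt index at least $i$ if and only if its variety of totally isotropic $i$-planes has odd index. By Proposition \ref{prop:index}, the forms $q$ and $q'$ have the same Witt index over every extension of $\K$. Izhboldin \cite{Izh} has shown that two forms of the same odd dimension with this property are similar. Hence $\fs'\cong\fs$.

(3) Let $\varphi\colon U(\fs)\to U(\fs')$ be an isomorphism. By Lemma \ref{lem:type} it acts linearly on $\Lambda_k$. Since the Harish-Chandra isomorphism respects the filtrations, $\varphi$ preserves the degree of central elements.

Let $e$ be the largest degree of an element of $\varphi(\fs)$, and assume $e>1$. Taking symbols in degree $e$ gives a non-zero linear map $\fs\to\Sym^e\fs'$. We view it as a point $y\in\fs^*\otimes\mathbb{L}$, where $\mathbb{L}$ is the fraction field of $\Sym\fs'$. Let $p\in\Sym^m\fs$ be an invariant with $m>0$. The image of its symmetrization under $\varphi$ has degree at most $m$, while its symbol in degree $me$ is $p(y)$. So $p(y)=0$ for all such $p$, which means that $y$ corresponds to a non-zero nilpotent element of $\fs_{\mathbb{L}}$. This is impossible, because $\fs$ stays anisotropic over the purely transcendental extension $\mathbb{L}$.

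Thus $\varphi(\fs)\subset\K\oplus\fs'$. Taking commutators gives $\varphi(\fs)\subset\fs'$, and equality holds for reasons of dimension.
\end{proof}

\end{document}
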